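\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Theta characteristics with many sections and few moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Harris proved that every component of the locus $\SSS_g^r$ of spin curves with
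$r+1$ sections has codimension at most $r(r+1)/2$. Farkas and Benzo asked for which
$r$ and $g$ this bound is attained. It cannot be attained unless
$g\geq r(r+1)/6+1$, and Benzo showed that it is attained for
$g\geq\lfloor(r^2+10r+1)/4\rfloor$. We prove that it is attained for all
$g\geq(r^2+14r+6)/6$. The necessary condition is therefore asymptotically
sufficient, and in each genus the question is answered for all but at most seven
values of $r$.
The curves are obtained by sewing thin handles onto a hyperelliptic spin curve.
The sections that survive form the kernel of a skew-symmetric matrix, which has
to vanish transversally. Its leading term is a sum of chord bivectors of a
rational normal curve and of a second-order term built from the Szeg\H{o} kernel
of $\PP^1$. When the rational normal curve degenerates to a chain of lines, the
equations become triangular and can be solved explicitly. For $r\geq3$, six more
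handles make the theta characteristic very ample.
\end{abstract}

\section{Introduction}

All curves are complex and projective. Let $\SSS_g$ be the moduli stack of smooth
connected spin curves $(C,L)$ of genus $g\geq2$, so that $L^2\cong K_C$ and
$\dim\SSS_g=3g-3$. For $r\geq1$ put
\[
\SSS_g^r=\{(C,L)\in\SSS_g:\ h^0(L)\geq r+1,\quad h^0(L)\equiv r+1 \bmod 2\}.
\]
Building on Mumford's proof that the parity of $h^0(L)$ is constant in families
\cite{M}, Harris showed in \cite[Theorem~1.10]{H} that every irreducible component
$\mathcal Z$ of $\SSS_g^r$ satisfies
\begin{equation}\label{eq:harris}
\operatorname{codim}\mathcal Z\leq\binom{r+1}{2}.
\end{equation}
If equality holds, $\mathcal Z$ is said to have the \emph{expected codimension}.
The bound can be far from the truth: hyperelliptic curves make $\SSS_g^r$
nonempty for every $r\leq(g-1)/2$.

Farkas \cite{F} asked to what extent \eqref{eq:harris} is sharp. Benzo
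\cite[Problem~1.1]{B2} stated this as a geography problem: for which pairs $(r,g)$
does $\SSS_g^r$ have a component of the expected codimension? Since the
codimension cannot exceed $3g-3$, it is necessary that
\begin{equation}\label{eq:necessary}
g\geq\frac{r(r+1)}{6}+1.
\end{equation}
In the other direction, the following is known.
\begin{itemize}[leftmargin=2em]
\item Teixidor i Bigas \cite{T} determined the dimension of these loci for
$r\leq4$.
\item Farkas \cite{F} constructed such components for $r\leq11$, $r\neq10$, and
all $g$ above an explicit bound. He conjectured that they exist whenever
$g\geq\binom{r+2}{2}$.
\item Benzo proved this conjecture in \cite{B1}. In \cite{B2} he extended the
range, for $r\geq2$, to $g\geq\lfloor(r^2+10r+1)/4\rfloor$, with $L$ very ample.
\end{itemize}
These results leave undecided the region between $g\sim r^2/6$ and $g\sim r^2/4$.
We show that the first of these is the true threshold. Put
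\[
g(r)=2r+1+\Bigl\lfloor\frac r2\Bigr\rfloor+\Bigl\lfloor\frac{r(r-1)}6\Bigr\rfloor
\ \leq\ \frac{r^2+14r+6}{6}.
\]

\begin{theorem}\label{thm:main}
Let $r\geq1$ and $g\geq g(r)$. There is a smooth spin curve $(C,L)$ of genus $g$
with $h^0(L)=r+1$ whose Gaussian map
\[
\gamma_L:\wedge^2H^0(L)\longrightarrow H^0(K_C^2),\qquad
s\wedge t\longmapsto s\,dt-t\,ds,
\]
is injective. At this point $\SSS_g^r$ is smooth of codimension $\binom{r+1}2$.
If $r\geq3$ and $g\geq g(r)+6$, then $L$ can be taken to be very ample.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $g\geq2$, and let $R$ be the largest integer with $\binom{R+1}2\leq3g-3$. Then
$\SSS_g^r$ has a component of the expected codimension for $1\leq r\leq R-7$, and
has none for $r>R$.
\end{corollary}

The bound $g(r)$ is smaller than Benzo's for every $r\geq3$, and so is $g(r)+6$
for $r\geq9$. For a few small values of $r$, the special examples of \cite{T,F}
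have lower genus. At $g=g(r)$ our component has dimension at most $13r/2$, which
is of order $\sqrt g$. We do not decide the values $R-6\leq r\leq R$; in
particular we say nothing about the case of expected dimension zero. For the
corresponding problem in ordinary Brill--Noether theory, which has been studied
with limit linear series, see Pflueger \cite{P}.

The proof starts from a hyperelliptic spin curve of genus $2r+1$ with $r+1$
sections, whose Gaussian map has rank only $2r-1$. We sew thin handles onto it.
The sections that survive form the kernel of a skew-symmetric
$(r+1)\times(r+1)$ matrix $A$, and we need a point at which $A$ vanishes and its
differential is surjective. To leading order, a handle of weight $\sigma$ joining
$p$ to $q$ contributes
\[
\sigma\,v(p)\wedge v(q)
\]
to $A$, where $v$ parametrizes a rational normal curve. This depends on three
parameters, as many as the handle adds to $\dim\SSS_g$. If all three can be used,
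about $r^2/6$ handles will account for the $\binom{r+1}2$ entries of $A$.

These contributions must be cancelled by something. We attach a projective line
at about $r/2$ points. It has no effect on $A$ to first order, and to second order
it contributes a term $M$ given by its Szeg\H{o} kernel. The equation
$M+\sum\sigma_jv(p_j)\wedge v(q_j)=0$, taken modulo deformations of the
hyperelliptic curve, is then solved by degenerating the rational normal curve to
a chain of lines. In the limit each handle affects a $2\times2$ block of entries.
The blocks can be arranged so that all but $O(r)$ of them control three entries
each.

The operator description of sewing that we use goes back to Yamada \cite{Y}. Tuite
and Zuevsky \cite{TZ} developed it for the Szeg\H{o} kernel of line bundles without
sections. The idea of packing triangles of lattice points by a toric degeneration
comes from work on the dimensions of secant varieties, by Draisma \cite{Dr} and by
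Ciliberto, Dumitrescu and Miranda \cite{CDM}. We prove the versions needed here.

\section{Background on spin curves and the Gaussian map}

\subsection{The obstruction form}

A \emph{spin curve} is a smooth curve $C$ with a line bundle $L$ and a fixed
isomorphism $L^2\cong K_C$. Write $V=H^0(C,L)$. We regard elements of
$\wedge^2V^*$ as alternating forms on $V$, with
$(u\wedge u')(s,t)=u(s)u'(t)-u(t)u'(s)$.

A class $\xi\in H^1(T_C)$ determines a first-order deformation of $(C,L)$. The
obstruction to lifting $s\in V$ is an element $B_\xi(s,\cdot)$ of
$H^1(L)=V^*$. Up to a sign depending on conventions,
\begin{equation}\label{eq:obstruction}
B_\xi(s,t)=\tfrac12\langle\xi,\gamma_L(s\wedge t)\rangle .
\end{equation}
This is the content of Nagaraj's tangent space computation
\cite[Theorem~1]{N}; we recall the \v{C}ech calculation in the form given in
\cite[Section~6.5]{DN}. A vector field $\eta\,\partial_z$ acts on half-forms by
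$s\mapsto\eta s'+\frac12\eta's$, and
\[
(\eta s'+\tfrac12\eta's)\,t\,dz=\tfrac12\eta(s't-st')\,dz+\tfrac12d(\eta st).
\]
The last term has trace zero, which gives \eqref{eq:obstruction}. Thus all
sections of $L$ lift along $\xi$ if and only if $\xi$ annihilates $\im\gamma_L$.

\begin{definition}
A connected spin curve $(C,L)$ is \emph{transverse} if $\gamma_L$ is injective.
\end{definition}

If $(C,L)$ is transverse and $h^0(L)=r+1$, then the tangent space to $\SSS_g^r$ at
$(C,L)$ lies in $(\im\gamma_L)^\perp$, which has codimension $\binom{r+1}2$. By
\eqref{eq:harris}, $\SSS_g^r$ is smooth of the expected codimension there.

\subsection{Evaluation vectors}\label{subsec:evaluation}

Let $z$ be a local coordinate and $\ell$ a frame of $L$ with $\ell^2=dz$. Writing
sections as $s(z)\ell$ gives a holomorphic map
\[
z\longmapsto v(z)\in V^*,\qquad v(z)(s)=s(z).
\]
Its derivative satisfies $(v\wedge v')(s,t)=\gamma_L(s\wedge t)/dz^2$. Hence
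\[
\Gamma:=\operatorname{span}\{v(y)\wedge v'(y):y\in C\}=(\ker\gamma_L)^\perp
\subset\wedge^2V^* .
\]
The span is unchanged if finitely many points $y$ are omitted. The spin curve is
transverse if and only if $\Gamma=\wedge^2V^*$.

A \emph{regular zero} of a holomorphic map to a vector space is a zero at which
the differential is surjective. By the implicit function theorem, regular zeros
persist under small holomorphic perturbations of the map.

\subsection{Hyperelliptic spin curves}\label{subsec:hyperelliptic}

Let $C$ be the curve $y^2=F(x)$, with $F$ square-free of degree $4r+4$. It has
genus $2r+1$, and $L=x^*\OO_{\PP^1}(r)$ is a theta characteristic. A basis of $V$
is given by
\[
x^i\,(dx/y)^{1/2},\qquad 0\leq i\leq r.
\]
Let $e_0,\dots,e_r$ be the dual basis. Away from infinity and the branch points,
$x$ is a local coordinate, and the evaluation vector is $y^{-1/2}$ times
\begin{equation}\label{eq:rnc}
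e_0+xe_1+\dots+x^re_r .
\end{equation}

\section{The skew form of a sewn spin curve}\label{sec:sewing}

In this section $(X,L)$ is a spin curve which need not be connected, and
$V=H^0(X,L)$. Fix finitely many disjoint closed coordinate discs
$D_h=\{|z_h|\leq\rho\}$, at least one on each component, and frames $\ell_h$ with
$\ell_h^2=dz_h$. Let $X^\circ$ be the complement of the open discs, and let $v_h$
be the evaluation vector on $D_h$.

\subsection{Principal parts}

Using the frames, boundary values of sections are elements of
\[
\HH=\bigoplus_hL^2(\partial D_h)=\HH_+\oplus\HH_- ,
\]
where $\HH_+$ is spanned by the nonnegative powers of the $z_h$, and $\HH_-$ by
the negative powers. We call the two components of an element of $\HH$ its
\emph{regular part} and its \emph{principal part}. Both summands are isotropic for
the symmetric bilinear form
\[
\langle f,f'\rangle=\sum_h\frac1{2\pi i}\oint_{\partial D_h}f_hf'_h\,dz_h .
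\]
Restriction to the discs embeds $V$ in $\HH_+$. An operator $S$ from one summand
to the other is \emph{skew} if $\langle Sf,f'\rangle=-\langle f,Sf'\rangle$.

\begin{lemma}\label{lem:green}
There is a bounded skew operator $G:\HH_-\to\HH_+$, compatible with the
decomposition of $X$ into components, with the following property. For
$a\in\HH_+$ and $b\in\HH_-$, the sum $a+b$ is the boundary value of a holomorphic
section of $L$ on the interior of $X^\circ$ if and only if
\[
\langle b,V\rangle=0\qquad\text{and}\qquad a-Gb\in V .
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Fix $\rho'$ slightly larger than $\rho$. An
element $b\in\HH_-$ is holomorphic on the annuli $\rho<|z_h|<\rho'$, so it defines
a \v{C}ech cocycle with values in $L$. By Serre duality it is a coboundary if and
only if $\langle b,V\rangle=0$. In that case there is a section on $X^\circ$ with
principal part $b$, unique up to $V$.

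Choose a basis $s_i$ of $V$ and elements $\chi_i\in\HH_-$ with
$\langle\chi_i,s_j\rangle=\delta_{ij}$. For any $b\in\HH_-$ put
$b^\flat=b-\sum_i\langle b,s_i\rangle\chi_i$. Let $Gb$ be the regular part of the
section with principal part $b^\flat$, normalized by $\langle Gb,\chi_i\rangle=0$
for all $i$. The open mapping theorem, applied to the \v{C}ech complex, shows that
$G$ is bounded. The product of two sections of $L$ on $X^\circ$ is a holomorphic
$1$-form, so Stokes' theorem gives
\[
0=\langle b^\flat+Gb,\ b'^\flat+Gb'\rangle=\langle b,Gb'\rangle+\langle Gb,b'\rangle .
\qedhere
\]
\end{proof}

On a component $\PP^1$ we have $L=\OO(-1)$, which has no sections. Take discs with
finite centres $x_\alpha$, coordinates $x-x_\alpha$ and frame $dx^{1/2}$. Then $G$
is given by the Szeg\H{o} kernel $dx^{1/2}dx'^{1/2}/(x-x')$. Explicitly, the
section with principal part $b$ is $\sum_\beta b_\beta(x)\,dx^{1/2}$, so
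\begin{equation}\label{eq:szego}
(Gb)_\alpha=\sum_{\beta\neq\alpha}b_\beta .
\end{equation}

\subsection{Handles and Schiffer variations}

We now fill in the boundary circles of $X^\circ$ in two ways. In both cases the
boundary values of sections on the inserted piece form the graph of an operator
$T$ from regular parts to principal parts.

\medskip\noindent\emph{Handles.}
Take an ordered pair of discs $D_h,D_{h'}$ and small parameters $c_h,c_{h'},\tau$,
with $\tau\neq0$. Replace the two discs by the annulus
\[
\{(z_h,z_{h'})\in D_h\times D_{h'}:\ (z_h-c_h)(z_{h'}-c_{h'})=-\tau^2\}.
\]
Extend the spin structure over it by the equivalent identifications
\[
\ell_h=\frac{\tau}{z_{h'}-c_{h'}}\,\ell_{h'},\qquad
\ell_{h'}=\frac{-\tau}{z_h-c_h}\,\ell_h ,
\]
which are compatible with $\ell_h^2=dz_h$ and $\ell_{h'}^2=dz_{h'}$. By the Laurent
decomposition, a section on the annulus can be written uniquely as
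\begin{equation}\label{eq:annulus}
a_h(z_h)\,\ell_h+a_{h'}(z_{h'})\,\ell_{h'},
\end{equation}
with $a_h,a_{h'}$ holomorphic on the discs. Its boundary value is $a+Ta$, where
\[
(Ta)_h=\frac{-\tau}{z_h-c_h}\,a_{h'}\Bigl(c_{h'}-\frac{\tau^2}{z_h-c_h}\Bigr),
\qquad
(Ta)_{h'}=\frac{\tau}{z_{h'}-c_{h'}}\,a_h\Bigl(c_h-\frac{\tau^2}{z_{h'}-c_{h'}}\Bigr).
\]
This is a bounded operator depending holomorphically on the parameters, also at
$\tau=0$, where it vanishes. The handle contributes
\begin{equation}\label{eq:handle}
\tau\,\bigl(v_h(c_h)\wedge v_{h'}(c_{h'})\bigr)(s,t)+O(\tau^3)
\end{equation}
to $\langle Ts,t\rangle$.

\medskip\noindent\emph{Schiffer variations.}
Take one disc $D_h$, with coordinate $z$, and a small parameter $\lambda$. The
function $\zeta=z-2\lambda/z$ maps $\partial D_h$ onto an ellipse. Replace $D_h$ by
the region inside this ellipse, with frame
$d\zeta^{1/2}=(1+2\lambda z^{-2})^{1/2}\ell_h$. A holomorphic function of $\zeta$ on
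this region can be written uniquely as $f(z)+f(-2\lambda/z)-f(0)$, with $f$
holomorphic on $D_h$. So the boundary values of sections are the elements
\[
J_\lambda f=(1+2\lambda z^{-2})^{1/2}\bigl(f(z)+f(-2\lambda/z)-f(0)\bigr).
\]
The operator $J_\lambda$ is holomorphic in $\lambda$, and $J_0$ is the inclusion of
regular parts. If $\pi_\pm$ denote the two projections, the image of $J_\lambda$
is therefore the graph of $T=\pi_-J_\lambda(\pi_+J_\lambda)^{-1}$. Expanding in
$\lambda$ gives
\[
(Ta)_h=\lambda\Bigl(\frac{a_h(0)}{z^2}-\frac{a_h'(0)}{z}\Bigr)+O(\lambda^2).
\]
The Schiffer variation thus contributes
\begin{equation}\label{eq:schiffer}
\lambda\,\bigl(v_h(0)\wedge v_h'(0)\bigr)(s,t)+O(\lambda^2)
\end{equation}
to $\langle Ts,t\rangle$. Formulas \eqref{eq:handle} and \eqref{eq:schiffer} hold
for all $s,t\in\HH_+$, with the evaluation vectors extended in the obvious way.

\subsection{The skew form}

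Use each disc in exactly one of these operations. Let $B$ be a small polydisc
about the origin in the space of all the parameters, and let $T:\HH_+\to\HH_-$ be
the direct sum of the operators above. It is skew, by Stokes' theorem on the
inserted pieces. Since $T$ vanishes at the origin, after shrinking $B$ we can
define
\begin{equation}\label{eq:A}
A(s,t)=\bigl\langle(1-TG)^{-1}Ts,\ t\bigr\rangle
=\langle Ts,t\rangle+\langle TGTs,t\rangle+\cdots,\qquad s,t\in V.
\end{equation}
Each operator $TGT\cdots GT$ is a palindromic product of an odd number of skew
operators, so it is skew. We therefore have a holomorphic map
$A:B\to\wedge^2V^*$. Over the open set $B^*$ where no $\tau$ vanishes, the
construction gives a holomorphic family of smooth spin curves.

\begin{proposition}\label{prop:skew}
Let $(X',L')$ be the spin curve over a point of $B^*$. Then $H^0(X',L')$ is
isomorphic to the kernel of $A$ at that point. If the point is a regular zero of
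$A$ and $X'$ is connected, then $h^0(L')=\dim V$ and $(X',L')$ is transverse.
\end{proposition}

\begin{proof}
A section of $L'$ is the same as a section on $X^\circ$ and a section on the
inserted pieces with the same boundary value $a+b$. By Lemma~\ref{lem:green}, the
conditions on $a$ and $b$ are
\[
b=Ta,\qquad a=s+Gb\ \text{ for some }s\in V,\qquad\langle b,V\rangle=0 .
\]
The first two are equivalent to
\begin{equation}\label{eq:solution}
b=(1-TG)^{-1}Ts,\qquad a=s+Gb ,
\end{equation}
and the third then says that $A(s,\cdot)=0$. This proves the first assertion.

Now suppose that the point is a regular zero, and put $N=\binom{\dim V}2$. Let
$\theta$ be a tangent vector to $B$ whose Kodaira--Spencer class annihilates
$\im\gamma_{L'}$. By \eqref{eq:obstruction}, every section of $L'$ lifts to the
corresponding family over $\CC[\epsilon]/(\epsilon^2)$. This family contains the
constant family $X^\circ$, and the boundary values of a lift satisfy the same
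three conditions, now with coefficients in $\CC[\epsilon]/(\epsilon^2)$. So for
every $s\in V$ there is an $s_1\in V$ with
\[
\bigl(A+\epsilon\,dA(\theta)\bigr)(s+\epsilon s_1,\cdot)=0 .
\]
As $A=0$ at our point, this gives $dA(\theta)=0$. Such vectors $\theta$ form a
subspace of codimension at most $\rk\gamma_{L'}$, whereas $\ker dA$ has
codimension $N$. Hence $\rk\gamma_{L'}\geq N=\dim\wedge^2H^0(L')$.
\end{proof}

\section{The leading-order calculation}

Let $(C,L)$ be a connected spin curve of genus $g_0$, with $V$, $v$ and $\Gamma$ as
in Section~\ref{subsec:evaluation}. Choose $m\geq1$ points $o_0,\dots,o_{m-1}$ of
$C$ and nonzero numbers $w_0,\dots,w_{m-1}$, and put
\begin{equation}\label{eq:M}
M=\sum_{\alpha<\beta}\frac{w_\alpha w_\beta}{\beta-\alpha}\,
v(o_\alpha)\wedge v(o_\beta).
\end{equation}
For $k\geq0$ consider the map
\begin{equation}\label{eq:Phi}
\Phi(\sigma,p,q)=M+\sum_{j=1}^k\sigma_j\,v(p_j)\wedge v(q_j)\ \in\ \wedge^2V^*/\Gamma .
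\end{equation}
Here $\sigma_j\in\CC$, and the points $p_j,q_j$ vary in coordinate discs on $C$.
Multiplying $v$ locally by a nowhere vanishing function only rescales the
$w_\alpha$ and the $\sigma_j$, and does not change $\Gamma$.

\begin{proposition}\label{prop:gluing}
Suppose that $\Phi$ has a regular zero at which all $\sigma_j$ are nonzero and the
points $o_\alpha,p_j,q_j$ are distinct. Then for every $g\geq g_0+(m-1)+k$ there is
a transverse spin curve of genus $g$ with $h^0=\dim V$.
\end{proposition}

\begin{proof}
Add to \eqref{eq:Phi} further terms with new points and small nonzero weights. The
regular zero persists, so the hypothesis for $k$ implies the hypothesis for every
larger $k$. We may therefore assume that $g=g_0+(m-1)+k$.

Choose further distinct points $y_l\in C$ such that the bivectors
$v(y_l)\wedge v'(y_l)$ form a basis of $\Gamma$. Then
\[
\widetilde\Phi(\sigma,p,q,\mu)=M+\sum_j\sigma_j\,v(p_j)\wedge v(q_j)
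+\sum_l\mu_l\,v(y_l)\wedge v'(y_l)
\]
is a map to $\wedge^2V^*$, and it has a regular zero over the given zero of
$\Phi$.

We apply Section~\ref{sec:sewing} to $X=C\sqcup\PP^1$. Its space of sections is
still $V$. Put $x_\alpha=-\alpha\in\PP^1$, take small discs centred at all the
chosen points, and for a small parameter $\varepsilon$ perform the following
operations:
\begin{itemize}[leftmargin=2em]
\item a handle from $o_\alpha$ to $x_\alpha$, with $\tau=\varepsilon w_\alpha$ and
both parameters $c$ equal to $0$;
\item a handle from $p_j$ to $q_j$, with $\tau=\varepsilon^2\sigma_j$, the
parameters $c$ recording the positions of $p_j$ and $q_j$ in their discs;
\item a Schiffer variation at $y_l$, with $\lambda=\varepsilon^2\mu_l$.
\end{itemize}
For $\varepsilon\neq0$ the result is a smooth connected curve of genus
$g_0+m+k-1=g$.

We have $T=\varepsilon T_1+\varepsilon^2T_2+O(\varepsilon^3)$, where $T_1$ comes
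from the first group of operations and $T_2$ from the other two. By \eqref{eq:A},
\[
A(s,t)=\varepsilon\langle T_1s,t\rangle
+\varepsilon^2\bigl(\langle T_2s,t\rangle+\langle T_1GT_1s,t\rangle\bigr)
+O(\varepsilon^3).
\]
Elements of $V$ vanish on $\PP^1$. So $T_1s$ is supported on the discs in $\PP^1$,
where
\[
(T_1s)_\alpha=\frac{w_\alpha s(o_\alpha)}{x-x_\alpha},
\]
and $\langle T_1s,t\rangle=0$. By skewness and \eqref{eq:szego},
\[
\langle T_1GT_1s,t\rangle=-\langle GT_1s,T_1t\rangle
=-\sum_{\alpha\neq\beta}\frac{w_\alpha w_\beta\,s(o_\beta)\,t(o_\alpha)}{x_\alpha-x_\beta}
=M(s,t).
\]
The term $\langle T_2s,t\rangle$ is given by \eqref{eq:handle} and
\eqref{eq:schiffer}. Altogether,
\[
\varepsilon^{-2}A=\widetilde\Phi(\sigma,p,q,\mu)+O(\varepsilon),
\]
and the left side is holomorphic in $(\varepsilon,\sigma,p,q,\mu)$.

For small fixed $\varepsilon\neq0$, it follows that $A$ has a regular zero as a
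function of $(\sigma,p,q,\mu)$, with all $\sigma_j\neq0$. This is also a regular
zero of $A$ on $B^*$, and Proposition~\ref{prop:skew} applies.
\end{proof}

\section{Degeneration to a chain of lines}\label{sec:chain}

In this section and the next, $v(x)=\sum_{i=0}^rx^ie_i$ is the rational normal
curve \eqref{eq:rnc}, with $x\in\CC$, and $\Gamma$ is the span of the bivectors
$v(x)\wedge v'(x)$. We put $e_{-1}=e_{r+1}=0$ and
\[
m=\Bigl\lfloor\frac r2\Bigr\rfloor+1,\qquad k=\Bigl\lfloor\frac{r(r-1)}6\Bigr\rfloor .
\]
Our aim is the following statement.

\begin{proposition}\label{prop:algebraic}
There are numbers $o_\alpha$ and $w_\alpha\neq0$, for $0\leq\alpha<m$, such that
the map \eqref{eq:Phi} has a regular zero at which all $\sigma_j$ are nonzero and
no number occurs more than twice in the list of the $o_\alpha,p_j,q_j$.
\end{proposition}

For $\delta\neq0$ let $\Lambda_\delta$ be the linear map
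$e_i\mapsto\delta^{i^2}e_i$. For $-1\leq n\leq r$ and $\xi\in\CC^*$ define
\[
u_n(\xi,\delta)=\sum_{i=0}^r\delta^{(i-n)(i-n-1)}\,\xi^{i-n}e_i .
\]
The exponent of $\delta$ is nonnegative, and vanishes only for $i=n$ and $i=n+1$.
So $u_n$ is holomorphic at $\delta=0$, and
\begin{equation}\label{eq:lines}
u_n(\xi,0)=e_n+\xi e_{n+1},\qquad
u_n(\xi,\delta)=\delta^{n(n+1)}\xi^{-n}\,\Lambda_\delta\,v(\xi\delta^{-2n-1})
\quad(\delta\neq0).
\end{equation}
Thus $\Lambda_\delta$ degenerates the rational normal curve to the chain of lines
through consecutive coordinate points. We refer to the pair $(n,\xi)$ as the
\emph{label} of the point $x=\xi\delta^{-2n-1}$.

Since $v\wedge v'=\sum_{i<j}(j-i)x^{i+j-1}e_i\wedge e_j$, a basis of
$\Lambda_\delta\Gamma$ is given by
\[
\sum_{i<j,\ i+j=\nu}(j-i)\,\delta^{i^2+j^2}\,e_i\wedge e_j,\qquad1\leq\nu\leq2r-1 .
\]
Let $\omega_\nu(\delta)$ be the $\nu$-th of these, divided by the lowest power of
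$\delta$ that occurs in it. For fixed $i+j$, the exponent $i^2+j^2$ increases with
$j-i$. Hence
\begin{equation}\label{eq:near}
\operatorname{span}_\nu\ \omega_\nu(0)=
\operatorname{span}\{e_i\wedge e_j:\ j-i\in\{1,2\}\}.
\end{equation}

We index the handles by the set
\[
I=\{(d,i):\ d\equiv1\bmod3,\quad4\leq d\leq r+1,\quad-1\leq i\leq r-d\}.
\]
Its cardinality is the sum of the positive terms of $(r-2)+(r-5)+\cdots$. This
equals $k$: both are $0,0,1$ for $r=1,2,3$, and both increase by $r+1$ when $r$
increases by $3$. Define
\begin{align*}
M(\delta)&=\sum_{0\leq\alpha<\beta<m}\frac{u_{2\alpha}(1,\delta)\wedge u_{2\beta}(1,\delta)}{\beta-\alpha},\\
\Psi_\delta(\sigma,\xi,\eta,\mu)&=M(\delta)
+\sum_{(d,i)\in I}\sigma_{d,i}\;u_i(\xi_{d,i},\delta)\wedge u_{i+d}(\eta_{d,i},\delta)
+\sum_\nu\mu_\nu\,\omega_\nu(\delta),
\end{align*}
where $\sigma_{d,i},\xi_{d,i},\eta_{d,i}\in\CC^*$ and $\mu_\nu\in\CC$. The map
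$\Psi_\delta$ is holomorphic in $\delta$, including at $\delta=0$. The labels that
occur in it are
\begin{equation}\label{eq:labels}
(2\alpha,1),\qquad(i,\xi_{d,i}),\qquad(i+d,\eta_{d,i}).
\end{equation}

\section{The rank on the chain is maximal}

\begin{lemma}\label{lem:chain}
The map $\Psi_0$ has a regular zero at which no label occurs more than twice in
the list \eqref{eq:labels}.
\end{lemma}

\begin{proof}
By \eqref{eq:near}, the variables $\mu_\nu$ independently control the coefficients
of $e_i\wedge e_j$ with $j-i\leq2$, and affect no others. So we need only consider
the coefficients with $j-i\geq3$. In $M(0)$ these are
\[
M_{i,j}=\frac1{\lfloor j/2\rfloor-\lfloor i/2\rfloor}.
\]
All that we use about them is that they are nonzero.

Fix $d$ and drop it from the subscripts. Put $P_i=\sigma_i\xi_i$ and
$Q_i=\sigma_i\eta_i$, so that $\sigma_i,P_i,Q_i\in\CC^*$ can be used as
coordinates. By \eqref{eq:lines}, the term of $\Psi_0$ indexed by $(d,i)$ is
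\[
\sigma_i\,e_i\wedge e_{i+d}+P_i\,e_{i+1}\wedge e_{i+d}+Q_i\,e_i\wedge e_{i+d+1}
+\frac{P_iQ_i}{\sigma_i}\,e_{i+1}\wedge e_{i+d+1}.
\]
It involves only the diagonals $j-i=d-1,\ d,\ d+1$ of the matrix. Every integer
from $3$ to $r$ lies within distance $1$ of exactly one of our values of $d$. The
equations therefore split into independent systems, one for each $d$:
\begin{align}
P_i+M_{i+1,i+d}&=0&&(-1\leq i\leq r-d),\label{eq:P}\\
Q_i+M_{i,i+d+1}&=0&&(0\leq i\leq r-d-1),\label{eq:Q}\\
\sigma_i+\frac{P_{i-1}Q_{i-1}}{\sigma_{i-1}}+M_{i,i+d}&=0&&(0\leq i\leq r-d).\label{eq:sigma}
\end{align}
Order the equations as listed, by increasing $i$ within each group. Their Jacobian
matrix with respect to the variables that begin the left sides is triangular, with
ones on the diagonal. So every solution in the torus is a regular zero.

To find solutions, put $Q_{-1}=Q_{r-d}=1$, and let \eqref{eq:P} and \eqref{eq:Q}
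determine the other $P_i$ and $Q_i$. All of these are nonzero constants. Equation
\eqref{eq:sigma} now expresses $\sigma_i$ as an invertible fractional linear
function of $\sigma_{i-1}$. Thus each $\sigma_i$ is a nonconstant rational function
of the free parameter $\sigma_{-1}$, and so are
\[
\xi_i=P_i/\sigma_i,\qquad\eta_i=Q_i/\sigma_i .
\]
For general $\sigma_{-1}$, all of them are finite and nonzero.

The free parameters for different values of $d$ are independent. When they are
general, labels belonging to different values of $d$ are distinct from each other
and from the labels $(2\alpha,1)$. For a single $d$, a given integer occurs at most
twice as the first entry of a label, once as $i$ and once as $i+d$. This proves the
last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebraic}]
The regular zero of Lemma~\ref{lem:chain} deforms to a regular zero of
$\Psi_\delta$ for small $\delta\neq0$. Distinct labels remain distinct, and their
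second entries stay in a compact subset of $\CC^*$. For small $\delta$, distinct
labels $(n,\xi)$ therefore give distinct points $\xi\delta^{-2n-1}$. Put
\[
o_\alpha=\delta^{-4\alpha-1},\quad w_\alpha=\delta^{2\alpha(2\alpha+1)},\quad
p_{d,i}=\xi_{d,i}\,\delta^{-2i-1},\quad q_{d,i}=\eta_{d,i}\,\delta^{-2(i+d)-1}.
\]
By \eqref{eq:lines}, the map $\Lambda_\delta^{-1}\Psi_\delta$ modulo $\Gamma$ is
$\Phi$, once each $\sigma_{d,i}$ is multiplied by a monomial in
$\delta,\xi_{d,i},\eta_{d,i}$. This is a biholomorphic change of variables, so we
obtain the required zero of $\Phi$.
\end{proof}

\section{Very ampleness}

This section is needed only for the last sentence of Theorem~\ref{thm:main}. Its
purpose is to prove the following.

\begin{proposition}\label{prop:ample}
Let $(C,L)$ be a transverse spin curve of genus $g$ with $h^0(L)=r+1\geq4$, and let
$k\geq3$. There is a transverse spin curve $(C',L')$ of genus $g+k$ with
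$h^0(L')=r+1$ such that $|L'|$ is base point free and birational. If $|L|$ is
already base point free and birational, then $L'$ can be taken to be very ample.
\end{proposition}

Call a subscheme of length two \emph{bad} if it imposes at most one condition on
the given space of sections. A complete linear series on a smooth curve is very
ample if and only if there is no bad divisor. Let $\varphi:C\to\PP^r$ be the map
defined by the moving part of $|L|$.

\subsection{The family}

Since $(C,L)$ is transverse, we can choose points $y_l$, avoiding any given finite
set, such that the $v(y_l)\wedge v'(y_l)$ form a basis of $\wedge^2V^*$. Then
choose $k$ general pairs of points $(p_j,q_j)$. Apply Section~\ref{sec:sewing} to
$X=C$, with Schiffer variations $\lambda_l$ at the $y_l$ and with handles of
parameters $\tau_j$ from $p_j$ to $q_j$. All parameters $c$ are set to $0$. The
linear part of $A$ is
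\[
\sum_j\tau_j\,v(p_j)\wedge v(q_j)+\sum_l\lambda_l\,v(y_l)\wedge v'(y_l).
\]
Near the origin, the zero set $Z$ of $A$ is thus a manifold with coordinates
$\tau=(\tau_1,\dots,\tau_k)$, and it consists of regular zeros. When no $\tau_j$
vanishes, Proposition~\ref{prop:skew} gives a transverse spin curve
$(C_\tau,L_\tau)$ of genus $g+k$ with $r+1$ sections. By \eqref{eq:solution}, each
$s\in V$ extends to a section $s_\tau$, holomorphic in $\tau\in Z$, with $s_0=s$.

These curves extend to a proper flat family over $Z$ of quasistable spin curves in
the sense of Cornalba \cite{C}. Explicitly, on the handle $zz'=-\tau_j^2$ put
$w=-\tau_j/z$ and $w'=1/w$, and use the two charts $zw=-\tau_j$ and $z'w'=\tau_j$.
The frames satisfy $\ell'=w\ell$, and the section \eqref{eq:annulus} becomes
\[
\bigl(a_h(z)+w\,a_{h'}(\tau_jw)\bigr)\,\ell
=\bigl(w'a_h(-\tau_jw')+a_{h'}(z')\bigr)\,\ell' .
\]
These expressions are holomorphic across $\tau_j=0$. The central fibre is
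\[
C_0=C\cup E_1\cup\dots\cup E_k ,
\]
where $E_j\cong\PP^1$ joins $p_j$ to $q_j$. On $E_j$ the section $s_0$ is
$s(p_j)+w\,s(q_j)$. So $E_j$ is mapped isomorphically onto the chord through
$\varphi(p_j)$ and $\varphi(q_j)$.

The relative Hilbert scheme of subschemes of length two is proper over $Z$, and
being bad is a closed condition. Hence, as $\tau\to0$, bad divisors on $C_\tau$ can
accumulate only at bad subschemes of $C_0$.

\subsection{Bad divisors do not persist}

\begin{lemma}\label{lem:bad}
Let $D$ be a divisor of degree two on $C$ with $h^0(L(-D))=r$. Suppose that the
discs are disjoint from $D$, and that the pairs $(p_j,q_j)$ are general with
respect to $D$ and the $y_l$. Then there is a neighbourhood $U$ of $D$ in the
symmetric square of $X^\circ$ such that, for all small $\tau$ outside a set of
measure zero, no divisor in $U$ is bad on $C_\tau$.
\end{lemma}

\begin{proof}
Let $Y\subset Z\times U$ be the locus of pairs $(\tau,D')$ at which the evaluation
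map $s\mapsto s_\tau|_{D'}$ has rank at most one. At $(0,D)$ this map has rank one,
and its kernel is $V_D=H^0(L(-D))$. Near that point $Y$ is defined by $r$
equations. Their differentials are the components of the derivative of the
evaluation map, viewed as a map from $V_D$ to the one-dimensional cokernel.

By Riemann--Roch, $h^0(L(D))=r+2$. Choose $t\in H^0(L(D))$ outside $V$. The
functional $f\mapsto\Res_D(ft)$ on $H^0(L|_D)$, given by the sum of the residues
along $D$, is nonzero. It vanishes on the image of $V$, so it identifies the
cokernel with $\CC$. Let a dot denote $\partial/\partial\tau_j$ along $Z$ at the
origin. By \eqref{eq:solution}, the principal part of $\dot s$ is $\dot Ts$. Since
$t$ is holomorphic on the discs, the residue theorem on $X^\circ$ gives
\begin{equation}\label{eq:residue}
\Res_D(\dot s\,t)=-\langle\dot Ts,t\rangle\qquad(s\in V_D).
\end{equation}

Extend the evaluation vectors to $V\oplus\CC t$. For $s\in V_D$ there is a unique
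\[
\kappa_s\in\wedge^2(V\oplus\CC t),\qquad\kappa_s\equiv s\wedge t\bmod\wedge^2V,
\]
on which all the $v(y_l)\wedge v'(y_l)$ vanish. The map $s\mapsto\kappa_s$ is
linear and injective, and does not depend on the $p_j,q_j$. The alternating form
$\langle\dot T\cdot,\cdot\rangle$ vanishes on $\wedge^2V$, because $A=0$ along $Z$.
We may therefore evaluate it on $\kappa_s$ in place of $s\wedge t$. By
\eqref{eq:handle} and \eqref{eq:schiffer}, this gives
\begin{equation}\label{eq:kappa}
\langle\dot Ts,t\rangle=\bigl(v(p_j)\wedge v(q_j)\bigr)(\kappa_s).
\end{equation}

A nonzero bivector of meromorphic sections defines a nonzero meromorphic section of
$L\boxtimes L$ on $C\times C$. So the $\kappa_s$ form a space of such sections of
dimension $r\geq3$, and three general pairs $(p_j,q_j)$ impose independent
conditions on it. By \eqref{eq:residue} and \eqref{eq:kappa}, the differentials of
the equations of $Y$ have rank at least three. Since $\dim U=2$, the germ of $Y$ at
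$(0,D)$ lies in a manifold of dimension $\dim Z-1$. After shrinking $Z$ and $U$,
its image in $Z$ has measure zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ample}]
Choose a point $x\in C$ which is not a base point and at which $d\varphi\neq0$.
There are finitely many bad divisors $x+x'$ on $C$: the point $x'$ is either a base
point or another point of the fibre of $\varphi$ through $x$. Each of them
satisfies $h^0(L(-x-x'))=r$. Construct the family with discs disjoint from $x$ and
from these divisors. General chords avoid $\varphi(x)$, so $C_0$ has no other bad
subscheme containing $x$.

By Lemma~\ref{lem:bad}, there is a small $\tau$, with all $\tau_j\neq0$, such that
no bad divisor on $C_\tau$ contains $x$. Then $|L_\tau|$ has no base point, since a
base point $x'$ would make $x+x'$ bad. The fibre through $x$ of the associated
morphism is the reduced point $x$, so this morphism is birational. This proves the
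first assertion.

Now suppose that $|L|$ is base point free and birational. Then $C$ has only
finitely many bad divisors, and each of them satisfies $h^0(L(-D))=r$. By the
trisecant lemma \cite[Chapter~III, \S1]{ACGH}, a general chord of a nondegenerate
irreducible curve in $\PP^r$, $r\geq3$, meets the curve only at its two endpoints.
These are smooth points of $\varphi(C)$, and the chord is not tangent there. Two
general chords are disjoint, because four general points of $\varphi(C)$ are
linearly independent. So the bad subschemes of $C_0$ are exactly the bad divisors
of $C$. Applying Lemma~\ref{lem:bad} to each of them, we find a small $\tau$, with
all $\tau_j\neq0$, for which $C_\tau$ has no bad divisor. Then $L_\tau$ is very
ample.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the numbers $o_\alpha,p_j,q_j$ given by Proposition~\ref{prop:algebraic}.
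Choose a square-free polynomial $F$ of degree $4r+4$ which vanishes at none of
them, and let $(C,L)$ be the hyperelliptic spin curve $y^2=F(x)$ of
Section~\ref{subsec:hyperelliptic}. Each of the numbers has two preimages in $C$,
and occurs at most twice in the list. We can therefore lift the list to distinct
points of $C$.

Near these points the evaluation vector of $(C,L)$ is a nowhere vanishing multiple
of \eqref{eq:rnc}. After rescaling the $w_\alpha$ and $\sigma_j$, the hypothesis of
Proposition~\ref{prop:gluing} holds. It yields a transverse spin curve with $r+1$
sections in every genus
\[
g\geq(2r+1)+(m-1)+k
=2r+1+\Bigl\lfloor\frac r2\Bigr\rfloor+\Bigl\lfloor\frac{r(r-1)}6\Bigr\rfloor=g(r).
\]
By \eqref{eq:harris} and \eqref{eq:obstruction}, $\SSS_g^r$ is smooth of
codimension $\binom{r+1}2$ at this point.

Finally, let $r\geq3$ and $g\geq g(r)+6$. Start with a transverse spin curve of
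genus $g(r)$. Proposition~\ref{prop:ample} with $k=3$ makes the linear series base
point free and birational. A second application, with $k=g-g(r)-3\geq3$, makes it
very ample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $r>R$ the expected codimension exceeds $\dim\SSS_g$. For $1\leq r\leq R-7$ we
have $(r+7)^2\leq R^2\leq6g-6$. Hence
\[
6g(r)\leq r^2+14r+6=(r+7)^2-43<6g,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[B1]{B1}
L.~Benzo, \emph{Components of moduli spaces of spin curves with the expected
codimension}, arXiv:1307.6954.

\bibitem[B2]{B2}
L.~Benzo, \emph{Components of moduli spaces of spin curves with the expected
codimension II}, arXiv:1502.05262.

\bibitem[CDM]{CDM}
C.~Ciliberto, O.~Dumitrescu and R.~Miranda, \emph{Degenerations of the Veronese and
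applications}, Bull. Belg. Math. Soc. Simon Stevin \textbf{16} (2009), 771--798.

\bibitem[C]{C}
M.~Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on
Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[DN]{DN}
R.~Donagi and S.~Noja, \emph{Schottky versus super Schottky in genus 4},
arXiv:2609.16131.

\bibitem[Dr]{Dr}
J.~Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra
\textbf{212} (2008), 349--363.

\bibitem[F]{F}
G.~Farkas, \emph{Gaussian maps, Gieseker--Petri loci and large
theta-characteristics}, J. Reine Angew. Math. \textbf{581} (2005), 151--173.

\bibitem[H]{H}
J.~Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math.
Soc. \textbf{271} (1982), 611--638.

\bibitem[M]{M}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{4} (1971), 181--192.

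\bibitem[N]{N}
D.~S.~Nagaraj, \emph{On the moduli of curves with theta-characteristics},
Compositio Math. \textbf{75} (1990), 287--297.

\bibitem[P]{P}
N.~Pflueger, \emph{Linear series with $\rho<0$ via thrifty lego-building},
arXiv:2201.08869.

\bibitem[T]{T}
M.~Teixidor i Bigas, \emph{Half-canonical series on algebraic curves}, Trans. Amer.
Math. Soc. \textbf{302} (1987), 99--115.

\bibitem[TZ]{TZ}
M.~P.~Tuite and A.~Zuevsky, \emph{The Szeg\H{o} kernel on a sewn Riemann surface},
Comm. Math. Phys. \textbf{306} (2011), 617--645.

\bibitem[Y]{Y}
A.~Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai
Math. J. \textbf{3} (1980), 114--143.

\end{thebibliography}

\end{document}
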